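\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bK}{\mathbb K}
\newcommand{\M}{\mathfrak M}
\newcommand{\De}{\Delta}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}

\begin{document}

\title[Vanishing harmonic moments and polynomial division]
{On vanishing harmonic moments of polygonal measures and division by $u^2+v^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{potential theory, harmonic moments, polygonal measures,
Fantappi\`e transform}
\subjclass[2020]{Primary 44A60; Secondary 31A25}

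\begin{abstract}
Let $S\subset\bC$ be a finite set with no three points on a line. Pasechnik
and Shapiro proved that the real combinations of triangles with vertices in $S$
whose harmonic moments all vanish form a space of dimension $\binom{|S|-3}{2}$.
We give a short self-contained proof, with no rank computation. It identifies
this space with the multiples of $u^2+v^2$ among the real polynomials in $u,v$
of degree at most $|S|-3$.

The proof yields a formula for all such measures. We also shorten the proof
that a non-zero measure of this kind with densities $0,\pm1$ requires six
points.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

The inverse problem of logarithmic potential theory asks how much of a
compactly supported measure $\mu$ in $\bC$ can be recovered from its potential
near $\infty$. For real $\mu$, this potential carries the same information as
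the \emph{harmonic moments}
\[
m_j(\mu)=\int_\bC z^j\,d\mu(z),\qquad j=0,1,\ldots.
\]
We write $z=x+Iy$, where $I^2=-1$, and denote by $\mu_D$ the restriction of
$dxdy$ to a set $D$. P.\,S.~Novikov \cite{Nov} showed that the harmonic moments
of $\mu_D$ distinguish convex domains $D$ from each other. They fail to
distinguish non-convex polygons, as the following example from \cite{SB} shows;
see also \cite[Example~1]{PS}.

\begin{example}\label{ex:hex}
Let $H$ be the convex hull of the roots of $z^6=1$, and let $T_\pm$ be the
convex hull of the roots of $z^3=\pm1$. The measure
$\mu_H-\mu_{T_+}-\mu_{T_-}$ has densities $0,\pm1$, and all its harmonic
moments are zero. Thus the inner hexagon $T_+\cap T_-$ has the same potential
near $\infty$ as the union of the six triangles forming
$H\setminus(T_+\cup T_-)$.
\end{example}

D.~Pasechnik and B.~Shapiro \cite{PS} studied the linear problem behind this
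example. Let $S=\{z_0,\ldots,z_n\}\subset\bC$ with $n\ge2$, and let $\bK$ be
$\bR$ or $\bC$. The space $\M^\bK(S)$ of \emph{polygonal measures} is the
$\bK$-span of the measures $\mu_\De$, where $\De$ runs over the triangles with
vertices in $S$. Its subspace $\M^\bK_{null}(S)$ is defined by the equations
$m_j(\mu)=0$, $j\ge0$. The set $S$ is \emph{non-degenerate} if every line
contains at most two of its points. The main theorem of \cite{PS} gives the
dimension of $\M^\bR_{null}(S)$ for all such $S$, and our purpose is to prove
it more simply.

We work with the generating function of \emph{all} moments of $\mu$, rather
than of the harmonic ones only. Put $\ell_z(u,v)=1-xu-yv$. For $(u,v)\in\bC^2$
near the origin, the \emph{Fantappi\`e transform} of $\mu$ is
\begin{equation}\label{eq:F}
F_\mu(u,v)=\int\frac{d\mu(z)}{\ell_z(u,v)^3}
=\sum_{j=0}^\infty\binom{j+2}{2}\int(xu+yv)^j\,d\mu(z).
\end{equation}
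The next two propositions are known; see Gravin, Pasechnik, B.~Shapiro and
M.~Shapiro \cite[Corollary~3, Proposition~10 and Theorem~13]{GPSS}. Both are
proved from scratch in Section~\ref{s2}.

\begin{proposition}\label{pr:triangle}
A compactly supported measure $\mu$ is determined by $F_\mu$. For a triangle
$\De$ with vertices $a,b,c$,
\[
F_{\mu_\De}=\frac{\Area\De}{\ell_a\ell_b\ell_c}.
\]
\end{proposition}

Write $\ell_k$ for $\ell_{z_k}$ and $\De_{ijk}$ for the triangle $z_iz_jz_k$.
Let $\Pol^\bK_d$ be the space of polynomials in $u,v$ over $\bK$ of degree at
most $d$, which is zero for $d<0$. Its dimension is $\binom{d+2}{2}$ for all
$d\ge-2$. By Proposition~\ref{pr:triangle}, each $\mu\in\M^\bK(S)$ has a
\emph{numerator}
\[
P_\mu:=\ell_0\ell_1\cdots\ell_n\,F_\mu\in\Pol^\bK_{n-2}.
\]

\begin{proposition}\label{pr:iso}
If $S$ is non-degenerate, then $\mu\mapsto P_\mu$ is an isomorphism of
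$\M^\bK(S)$ onto $\Pol^\bK_{n-2}$. The measures of the triangles $\De_{0ij}$,
$1\le i<j\le n$, form a basis of $\M^\bK(S)$.
\end{proposition}

Our main statement contains \cite[Theorem~1]{PS} together with its complex
counterpart \cite[Proposition~3]{PS}.

\begin{theorem}\label{th:main}
Let $S=\{z_0,\ldots,z_n\}$, $n\ge2$, be non-degenerate. Then $\mu\mapsto P_\mu$
restricts to isomorphisms
\[
\M^\bR_{null}(S)\cong(u^2+v^2)\,\Pol^\bR_{n-4},\qquad
\M^\bC_{null}(S)\cong(v-Iu)\,\Pol^\bC_{n-3}.
\]
In particular,
\[
\dim_\bR\M^\bR_{null}(S)=\binom{n-2}{2},\qquad
\dim_\bC\M^\bC_{null}(S)=\binom{n-1}{2}.
\]
\end{theorem}

\begin{remark}
The only earlier proof of these dimension formulas that we know is the one in
\cite{PS}. It starts from Davis's triangle formula \cite{Dav}, and obtains a
basis of $\M^\bR(S)$ from four-point relations and Stokes' theorem for chains.
It then finds the rank of the real moment equations by factoring a minor of
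order $2n-3$. The case $n=3$ is treated separately, and the complex case uses
another minor. Here one induction replaces the relations and the chains, and
the factor theorem replaces both minors.

That the harmonic moments are obtained by restricting $F_\mu$ to the line
$v=Iu$ is pointed out in \cite{Sh}, and for the numerator of a polygon in
\cite[Section~2]{BFS}. What we add is the combination of this restriction with
Proposition~\ref{pr:iso}, which turns the problem into one of divisibility.
This is an algebraic version of the classical fact that a compactly supported
distribution annihilating the harmonic polynomials has Fourier transform
divisible by the symbol of the Laplacian, cf.~\cite[Section~7.3]{Ho}.
\end{remark}

The isomorphism of Theorem~\ref{th:main} is easy to invert. Translations
preserve the vanishing of all harmonic moments, so we may assume $z_0=0$. For
non-degenerate $S$ and $1\le i<j\le n$, the polynomials $\ell_i$ and $\ell_j$
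then have a unique common zero $p_{ij}\in\bR^2$. Let $[ijk]$ be twice the
oriented area of $\De_{ijk}$.

\begin{theorem}\label{th:dens}
Let $S$ be non-degenerate with $z_0=0$, and let $Q\in\Pol^\bR_{n-4}$. The
measure with numerator $(u^2+v^2)Q$ is
$\sum_{1\le i<j\le n}d_{0ij}\,\mu_{\De_{0ij}}$, where
\begin{equation}\label{eq:dens}
d_{0ij}\Area\De_{0ij}
=\frac{|z_i-z_j|^2\,[0ij]^{n-4}\,Q(p_{ij})}{\prod_{k\ne0,i,j}[ijk]}.
\end{equation}
\end{theorem}

\begin{example}
For $n=4$ the polynomial $Q$ is a constant, and \eqref{eq:dens} recovers
\cite[Theorem~2]{PS}. (In the arXiv version of that statement the signs of
$d_{013}$, $d_{023}$, $d_{034}$ should be reversed.) For
$S=\{0,2,3+I,1+3I,2I\}$ we get, up to a common factor,
\[
(d_{012},d_{013},d_{014},d_{023},d_{024},d_{034})=(3,-5,6,3,-5,3).
\]
This is the measure drawn in \cite[Fig.~2]{PS}.
\end{example}

Finally we return to polygons. Two distinct polygons with the same potential
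near $\infty$ differ by a measure with densities $0,\pm1$, as in
Example~\ref{ex:hex}. The following is \cite[Theorem~3]{PS}, stated in terms of
this difference.

\begin{theorem}\label{th:five}
If $|S|\le5$, then no non-zero measure in $\M^\bR_{null}(S)$ has a density
with values in $\{0,\pm1\}$. For every $N\ge6$, such a measure exists for some
$S$ with $|S|=N$.
\end{theorem}

The proof in \cite{PS} goes through three incidence matrices and a series of
area comparisons, one of which involves an infinite exhaustion. Ours looks at
the two ends of a single side of $\conv(S)$. It also covers degenerate $S$.

\section{Proofs}\label{s2}

\begin{proof}[Proof of Proposition~\ref{pr:triangle}]
By \eqref{eq:F}, the Taylor coefficients of $F_\mu$ are positive multiples of
the moments $\int x^py^q\,d\mu$. These determine $\mu$ by the Weierstrass
approximation theorem.

Let $A,B,C$ be the values of $\ell_a,\ell_b,\ell_c$ at a point near the origin.
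By continuity we may assume $A\ne C$. The substitution $z=a+s(b-a)+t(c-a)$
gives
\begin{align*}
\frac{F_{\mu_\De}}{\Area\De}
&=\int_0^1\!\!\int_0^{1-s}\frac{2\,dt\,ds}{(A+s(B-A)+t(C-A))^3}\\
&=\frac1{C-A}\int_0^1
\left(\frac1{(A+s(B-A))^2}-\frac1{(C+s(B-C))^2}\right)ds\\
&=\frac1{C-A}\left(\frac1{AB}-\frac1{CB}\right)=\frac1{ABC}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:iso}]
The map is injective by Proposition~\ref{pr:triangle}. We claim that for
$0\le d\le n-2$ the products of $d$ distinct factors from
$\ell_1,\ldots,\ell_n$ span $\Pol^\bK_d$. This is clear for $d=0$. If
$d\le n-3$, such a product $\Pi$ omits at least three of the factors. Any three
factors span $\Pol^\bK_1$, because the corresponding points are not collinear.
Hence $\Pi$, $u\Pi$ and $v\Pi$ are combinations of products of $d+1$ distinct
factors, and the claim follows by induction.

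For $d=n-2$ the products are, up to non-zero constants, the numerators of the
triangles $\De_{0ij}$. So the map is onto. These triangles give a basis, since
their number is $\binom n2=\dim\Pol^\bK_{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Setting $v=Iu$ in \eqref{eq:F}, we get
\begin{equation}\label{eq:line}
\sum_{j=0}^\infty\binom{j+2}{2}m_j(\mu)\,u^j=F_\mu(u,Iu)
=\frac{P_\mu(u,Iu)}{\prod_{k=0}^n(1-z_ku)}.
\end{equation}
Thus all harmonic moments of $\mu$ vanish if and only if $v-Iu$ divides
$P_\mu$. A real polynomial divisible by $v-Iu$ is also divisible by the
conjugate factor $v+Iu$. So for real $\mu$ the condition is that $u^2+v^2$
divides $P_\mu$. Now apply Proposition~\ref{pr:iso}.
\end{proof}

This completes the proof of the main theorem. Note that the divisibility
criterion itself holds for degenerate $S$ as well.

\begin{remark}
The same argument works in $\bR^r$, $r\ge2$, for $N\ge r+1$ points of which no
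$r+1$ lie on a hyperplane. Take the kernel $(1-\langle x,u\rangle)^{-r-1}$. The
transform of a simplex is its volume divided by the product of
$1-\langle a,u\rangle$ over its vertices $a$ \cite[Corollary~3]{GPSS}. The
induction above shows that the numerators are all the polynomials of degree at
most $N-r-1$. It is classical that the complex harmonic polynomials are spanned
by the powers $\langle x,u\rangle^j$ with $u\in\bC^r$ and
$u_1^2+\dots+u_r^2=0$. Hence a real combination of simplices annihilates them
if and only if the square-free polynomial $u_1^2+\dots+u_r^2$ divides its
numerator. Such measures form a space of dimension $\binom{N-3}{r}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:dens}]
By Propositions~\ref{pr:triangle} and~\ref{pr:iso},
\[
(u^2+v^2)\,Q=\sum_{1\le i<j\le n}d_{0ij}\Area\De_{0ij}\prod_{k\ne0,i,j}\ell_k.
\]
As in Chung--Yao interpolation \cite{CY}, evaluate this at $p_{ij}$, where only
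the term indexed by $i,j$ survives. The affine function
$z\mapsto\ell_z(p_{ij})$ vanishes at $z_i$ and $z_j$, equals $1$ at $z_0=0$,
and has gradient $-p_{ij}$. Therefore
\[
\ell_k(p_{ij})=\frac{[ijk]}{[0ij]},\qquad
|p_{ij}|^2=\frac{|z_i-z_j|^2}{[0ij]^2},
\]
which gives \eqref{eq:dens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
We begin with existence. The measure $\mu$ of Example~\ref{ex:hex} has total
mass zero and is invariant under rotation by $\pi/3$. Hence
$m_0(\mu)=\dots=m_5(\mu)=0$. Since $\deg P_\mu\le3$, formula \eqref{eq:line}
forces $P_\mu(u,Iu)=0$. So $\mu\in\M^\bR_{null}(S)$ for every $S$ containing
the vertices of $H$.

Now let $|S|\le5$, and suppose that $0\ne\mu\in\M^\bR_{null}(S)$ has densities
in $\{0,\pm1\}$. Then $P_\mu$ is a non-zero multiple of $u^2+v^2$ of degree at
most $|S|-3$. So $|S|=5$ and, wherever the origin is placed,
$P_\mu=c(u^2+v^2)$ with a constant $c\ne0$. Suppose that three points of $S$
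lie on a line. Place the origin off this line and write its equation as
$\ell_z(p)=0$, where $0\ne p\in\bR^2$. No triangle has all three points as
vertices, so $P_\mu(p)=0$, which is impossible. Hence $S$ is non-degenerate.
Call the ten segments joining its points \emph{edges}.

\smallskip\noindent
{\bf Step 1.} \emph{The density jumps by $\pm1$ or $\pm2$ across every edge.
The jump is $\pm1$ if the edge is a side of $\conv(S)$ or crosses another
edge.}

Label the points so that the edge is $z_1z_2$, and translate $z_0$ to $0$.
Among the triangles $\De_{0ij}$, only $\De_{012}$ has a side on the line
$z_1z_2$. So the jump is constant along the edge and equals $\pm d_{012}$,
which is non-zero by \eqref{eq:dens} with $Q=c$. On a side of $\conv(S)$ it is
$\pm1$, as the density vanishes outside. Suppose that two edges with jumps
$J,J'$ cross. No third edge passes through the crossing, since $|S|<6$. The
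four densities around it have the form $t$, $t+J$, $t+J'$, $t+J+J'$, whence
$|J|+|J'|\le2$.

\smallskip\noindent
{\bf Step 2.} \emph{There is a side $ab$ of $\conv(S)$ such that each of $a,b$
is an end of a crossed edge.}

If $\conv(S)$ has at least four vertices, then all its diagonals are crossed,
and any side will do. If it is a triangle, take two crossing edges; they exist
because the graph $K_5$ is not planar. At most two of their four ends are
interior points of the triangle, so two of them are vertices.

\smallskip\noindent
{\bf Step 3.} \emph{At each of $a,b$, the side $ab$ forms a right angle with
one edge and an obtuse angle with another.}

By symmetry it suffices to treat $a$. Put $z_0=a=0$, and label the other points
so that their arguments satisfy $\theta_1<\dots<\theta_4<\theta_1+\pi$. Let
$J_k$ be the counterclockwise jump of the density across $z_0z_k$. Then
$\sum J_k=0$, and at least three of the $J_k$ equal $\pm1$ by Steps~1 and~2.
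By parity so does the fourth. Thus two of the $J_k$ equal $1$ and two equal
$-1$.

Put $w_k=e^{-2I\theta_k}$. For $i<j$ we have
\[
\frac{\Area\De_{0ij}}{z_iz_j}
=\tfrac12\sin(\theta_j-\theta_i)\,e^{-I(\theta_i+\theta_j)}
=\frac{w_i-w_j}{4I}.
\]
The rational function
\[
F_\mu(u,Iu)=\sum_{1\le i<j\le4}\frac{d_{0ij}\Area\De_{0ij}}{(1-z_iu)(1-z_ju)}
\]
vanishes identically. Multiplying it by $4Iu^2$ and letting $u\to\infty$, we
obtain
\[
0=\sum_{1\le i<j\le4}d_{0ij}(w_i-w_j)=\sum_{k=1}^4J_kw_k.
\]
(Up to a constant, this sum is the coefficient of the vertex $z_0$ in the
classical quadrature formula for polygons, cf.~\cite{Dav}.) So the four
distinct points $w_k$ of the unit circle are the ends of two chords with a
common midpoint. Such chords are diameters. As $w_1,\ldots,w_4$ are in cyclic
order, it follows that $\theta_3-\theta_1=\theta_4-\theta_2=\pi/2$, and hence
$\theta_4-\theta_1>\pi/2$. Since $b$ is $z_1$ or $z_4$, this proves Step~3.

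\smallskip
Finally, project $S$ orthogonally onto the line $ab$. By Step~3, two points go
to $a$, two go to $b$, one lands beyond $a$, and one lands beyond $b$. Thus
$|S|\ge6$, a contradiction.
\end{proof}

\section{Open problems}\label{s3}

Two questions raised in \cite[Section~3]{PS}, which we do not settle here, can
be restated in terms of numerators.

\medskip\noindent
{\bf 1.} For degenerate $S$, the numerators of real polygonal measures form the
span of the products $\prod_{m\ne i,j,k}\ell_m$ over non-collinear triples
$z_i,z_j,z_k$. The space $\M^\bR_{null}(S)$ corresponds to the multiples of
$u^2+v^2$ in this span. Is its dimension determined by the matroid of $S$? The
same can be asked in $\bR^r$.

\medskip\noindent
{\bf 2.} For a non-degenerate set of six points, Theorem~\ref{th:dens}
parametrizes $\M^\bR_{null}(S)$ by the polynomials $Q$ of degree at most one.
For which pairs $(S,Q)$ does the density take its values in $\{0,\pm1\}$?

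\end{document}
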